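\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ann}{ann}
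\DeclareMathOperator{\pex}{pex}

\begin{document}

\title[Uniform stability for products of ideals]
{Uniform stability for products of monomial ideals, and its failure
for arbitrary ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $I_1,\ldots,I_k$ be homogeneous ideals in $r$ variables,
generated in degrees at most $d$. We ask whether the asymptotic
theorems on powers hold for their products, uniformly in $k$.
For monomial ideals they do, with bounds polynomial in $d$.
The associated primes and the depth of
$I_1^{n_1}\cdots I_k^{n_k}$ stabilize in each exponent separately
from a threshold of order $d^{r-1}$ that is independent of $k$.
Moreover, polynomially many of the factors determine the
associated primes, the depth, and a formula for the regularity of
every subproduct containing them. For arbitrary ideals uniformity
fails already for $d=5$. We show that the associated primes of any
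homogeneous ideal reappear, after adjoining three variables, in a
product of ideals of degree at most five with a common linear
radical. The regularity of such products can grow like
$k^{2^{\gamma r}}$ for an absolute constant $\gamma>0$, and their
primary decompositions do not grow linearly. In four variables,
a single associated prime can require all $k$ factors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The powers of an ideal behave far better than general ideals of
the same degree. Their associated primes and depth are eventually
constant, by Brodmann~\cite{BrAss,BrDepth}. Their primary
decompositions grow linearly, by Swanson~\cite{Swanson}. Their
regularity is eventually linear, by
Cutkosky--Herzog--Trung~\cite{CHT} and Kodiyalam~\cite{Kod}.
A power has two special features: its factors have bounded degree,
and they are all equal. This paper examines what remains when
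only the first feature is kept.

Let $R=\kk[x_1,\ldots,x_r]$, where $\kk$ is a field and $r\ge2$.
For a nonzero homogeneous ideal $I$, let $d(I)$ be the largest
degree of a minimal generator. Given ideals $I_1,\ldots,I_k$ and a
subset $B$ of $[k]=\{1,\ldots,k\}$, write $I_B=\prod_{j\in B}I_j$.
For an integer $d\ge1$, put
\begin{equation}\label{eq:constants}
 Q=\bigl(2(r-1)d+1\bigr)^{r-1},\qquad M=(2d+1)^r.
\end{equation}

Hoa~\cite[Problems~1 and~2]{Hoa} posed the problem of bounding the
power from which the depth and the associated primes are constant.
For the associated primes of one monomial ideal,
Trung~\cite{Trung} recently obtained a bound of order $d^{r-1}$.
Our first theorem gives a threshold of this order in the presence
of arbitrarily many other factors. It also covers the depth.

\begin{theorem}\label{thm:threshold}
Let $I$ be a nonzero proper monomial ideal with $d(I)\le d$, and
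let $J$ be any product of nonzero monomial ideals generated in
degrees at most $d$. For every $n\ge r^2Q$,
\[
 \Ass(R/JI^{n+1})=\Ass(R/JI^n),\qquad
 \depth R/JI^{n+1}=\depth R/JI^n.
\]
If $I$ is generated in a single degree, then also
$\reg JI^{n+1}=\reg JI^n+d(I)$.
\end{theorem}

Thus the associated primes and the depth of
$R/I_1^{n_1}\cdots I_k^{n_k}$ depend only on the numbers
$\min\{n_j,r^2Q\}$. This says nothing when no factor is repeated,
and the number of distinct factors can be exponential in $d$.
The next theorem treats that situation.

Let $\cD$ be the set of nonzero vectors of $\ZZ^r$ with entries of
absolute value at most $d$. A \emph{chamber} is a connected
component of the complement in $\RR^r$ of the hyperplanes
$\delta^\perp$, $\delta\in\cD$. If $I_j$ is a monomial ideal with
$d(I_j)\le d$, all weights in a chamber $C$ attain their minimum
over the exponents of the minimal generators of $I_j$ at the same
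unique exponent. We denote it by $v_j^C$. For any vector $v$, we
write $|v|$ for the sum of its coordinates.

\begin{theorem}\label{thm:core}
Let $I_1,\ldots,I_k$ be nonzero proper monomial ideals generated in
degrees at most $d$. Then
\begin{equation}\label{eq:linear}
 \reg(I_1\cdots I_k)\le d(I_1)+\cdots+d(I_k)+(r-1)dQ.
\end{equation}
Moreover, there are a nonempty set $A\subseteq[k]$ with
$|A|\le2^{r+1}QM^{r+1}$ and constants
$\varepsilon_C\in\ZZ\cup\{-\infty\}$, indexed by the chambers,
such that, whenever $A\subseteq B\subseteq[k]$,
\begin{gather*}
 \Ass(R/I_B)=\Ass(R/I_A),\qquad \depth R/I_B=\depth R/I_A,\\
 \reg I_B=\max_C\Bigl\{\varepsilon_C+\sum_{j\in B}|v_j^C|\Bigr\}.
\end{gather*}
\end{theorem}

For a fixed finite list of arbitrary ideals, the associated primes
of products of powers stabilize~\cite{KMR,KS}. Their regularity is
linearly bounded~\cite{Ghosh}, and it is eventually a maximum of
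linear functions~\cite{BC}. The constants in these results depend
on the list. Bounds independent of the list are known in special
cases. Conca and Herzog~\cite{CH} proved that every product of $k$
ideals generated by linear forms has regularity $k$. They, and
Sidman~\cite{Sidman}, also obtained subadditivity of regularity
under hypotheses on dimension. These results and
Theorem~\ref{thm:core} suggest that a bound on the degrees of the
factors might always suffice.

It does not. Products of ideals of degree five are essentially as
complicated as arbitrary ideals. To state this, let $\pex(I)$ be
the least $h$ such that $I$ has a primary decomposition in which
every component contains the $h$th power of its radical. Swanson's
theorem says that $\pex(I^k)=O(k)$. The \emph{length} of a list of
forms is the sum of the degrees of all their terms.

\begin{theorem}\label{thm:universal}
Let $\kk$ be infinite. Let $\fa\subset S_0=\kk[y_1,\ldots,y_n]$ be a
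nonzero ideal generated by a list of forms of positive degree, of
length $\lambda$. Put $R=S_0[z,x_1,x_2]$ and $\fq=(x_1,x_2)$.
For every $k\ge2\lambda$, there are homogeneous ideals
$I_1,\ldots,I_k$ of $R$ with $d(I_j)\le5$ and
$\fq^5\subseteq I_j\subseteq\fq$ whose product $\Pi$ satisfies
\begin{enumerate}
\item $\fp R+\fq\in\Ass(R/\Pi)$ for every $\fp\in\Ass(S_0/\fa)$;
\item $\reg\Pi\ge\reg\fa$;
\item $(\sqrt\fa)^{\pex(\Pi)}\subseteq\fa$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:failure}
Over an infinite field, there are products $\Pi=I_1\cdots I_k$ of
homogeneous ideals with $d(I_j)\le5$ and
$\sqrt{I_j}=(x_1,x_2)$ exhibiting each of the following behaviors.
\begin{enumerate}
\item For $r=7$ and every $k\ge16$,
$\reg\Pi\ge\lfloor k/8\rfloor^2-1$.
\item For an absolute constant $c$, every $n\ge1$, $r=cn+3$, and
every $k\ge8c^2n$,
\[
 \reg\Pi\ge\lfloor k/(4c^2n)\rfloor^{2^n}.
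\]
\item For every $r\ge6$ and $k\ge4r$,
$\pex(\Pi)\ge\lfloor k/(4r)\rfloor^{r-4}$.
\item For $\kk=\CC$, $r=4$, and every $k\ge2$, some associated
prime of $R/\Pi$ is not associated to any product of powers of a
proper subfamily of $I_1,\ldots,I_k$.
\end{enumerate}
\end{theorem}

Every ideal generated in degrees at most $5k$ has regularity at
most $(10k)^{2^{r-2}}$; see~\cite{CS}. By part~(2), a factorization
into ideals of bounded degree does not change the doubly
exponential form of this bound.

The proofs for monomial ideals use the Steinitz lemma as in the
work of Eisenbrand and Weismantel~\cite{EW}. From
Trung~\cite{Trung} we take the idea of applying it to differences
of generators in dimension $r-1$, with the remaining exponent as
an objective function. Lemma~\ref{lem:concentrate} is a version of
his proximity estimate. We do not use Rees algebras, whose number
of gradings would grow with $k$. Instead, we compare the Koszul
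simplicial complexes of different products directly. The main step
moves every relevant complex close to a vertex of the Minkowski
sum of the generators, without lowering its degree.

For arbitrary ideals, we realize the cokernel of any sparse matrix
of linear forms as a summand of a graded piece of $R/\Pi$, using
one factor for each column. Placing a module inside an ideal
supported on a linear space is a device also used by
Ullery~\cite{Ullery}. Replacing a polynomial by a sparse linear
system is familiar from algebraic complexity~\cite{Valiant}.
The additional ingredient here is a partial fraction computation
which makes the ideal factor.

Some questions are left open. For $J=R$, the threshold in
Theorem~\ref{thm:threshold} has a larger coefficient than Trung's,
and we do not decide his question whether the exponent $r-1$ can
be lowered to $r-2$. We also make no claim of optimality for the
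size of $A$, or for the numbers of variables in
Theorem~\ref{thm:failure}.

Section~\ref{sec:selections} develops the comparison of Koszul
complexes. Theorem~\ref{thm:threshold} is proved in
Section~\ref{sec:threshold}, and Theorem~\ref{thm:core} in
Section~\ref{sec:core}. Section~\ref{sec:general}, which can be
read independently, proves Theorems~\ref{thm:universal}
and~\ref{thm:failure}.

\section{Selections, Koszul complexes, and proximity}
\label{sec:selections}

In Sections~\ref{sec:selections}--\ref{sec:core}, a \emph{family}
is a finite indexed collection of nonzero monomial ideals of $R$
generated in degrees at most $d$. Repetitions and the unit ideal
are allowed. Let $G_j\subset\NN^r$ be the set of exponents of the
minimal generators of the $j$th ideal. The monomials in the
product $\Pi$ of the family have the exponent set
\[
 E=\sum_jG_j+\NN^r.
\]

A \emph{selection} is a tuple $a=(a_j)$ with $a_j\in G_j$, and
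$\Sigma a$ is the sum of its entries. Let $W(a)$ be the set of all
differences $\Sigma a'-\Sigma a$, where $a'$ is a selection of the
same family. Let $D(a)\subseteq W(a)$ consist of the differences
obtained when $a'$ differs from $a$ in at most $Q$ positions.

Vectors are compared coordinatewise. We write
$e_S=\sum_{i\in S}e_i$ for $S\subseteq[r]$, and
$\pi:\RR^r\to\RR^{r-1}$ for the projection forgetting the last
coordinate.

\subsection{Short exchanges}

\begin{lemma}[Zero-sum blocks]\label{lem:blocks}
A finite list of vectors in $\ZZ^{r-1}$ with maximum norm at most
$d$ and sum zero can be partitioned into blocks of sum zero, each
having at most $Q$ members.
\end{lemma}

\begin{proof}
Partition the list into minimal nonempty blocks of sum zero.
The Steinitz lemma, in the form of~\cite{GS}, states that vectors
of norm at most $d$ and sum zero in an $m$-dimensional normed space
can be ordered with all partial sums of norm at most $md$. Order
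each block in this way, with $m=r-1$. By minimality, the sums of
its nonempty initial segments are distinct. They lie in a cube
with $Q$ lattice points.
\end{proof}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $c\in\ZZ^r$, let $a$ be a selection with $\Sigma a\le c$, and
let $u\in\{-1,0,1\}^r$ satisfy $c+u\in E$. Then there is
$w\in D(a)$ such that
\[
 \Sigma a+w\le c+u\qquad\text{or}\qquad\Sigma a+w\le c-e_r.
\]
\end{lemma}

\begin{proof}
Choose a selection $a^*$ with $\Sigma a^*\le c+u$. The vectors
$s=c-\Sigma a$ and $s^*=c+u-\Sigma a^*$ are nonnegative, and
\[
 \sum_j(a_j^*-a_j)+(s^*-s)-u=0.
\]
Write $s^*-s$ as a sum of signed unit vectors without cancellation.
Form a list from these vectors, the differences $a_j^*-a_j$, and
one distinguished member $-u$. Apply Lemma~\ref{lem:blocks} to its
image under $\pi$. Each resulting block $T$ has sum $\mu_Te_r$ for
an integer $\mu_T$, and $\sum_T\mu_T=0$.

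For a block $T$, let $a^T$ be obtained from $a$ by replacing $a_j$
with $a_j^*$ whenever the $j$th difference belongs to $T$. Let
$s^T$ be the sum of $s$ and the signed unit vectors in $T$.
Each coordinate of $s^T$ lies between those of $s$ and $s^*$, so
$s^T\ge0$. We have
\[
 \Sigma a^T+s^T=
 \begin{cases}
 c+u+\mu_Te_r&\text{if $T$ contains the distinguished member},\\
 c+\mu_Te_r&\text{otherwise}.
 \end{cases}
\]
If the distinguished block has $\mu_T\le0$, it gives the first
alternative. Otherwise some other block has $\mu_T\le-1$, and it
gives the second.
\end{proof}

\subsection{Comparison of Koszul complexes}

For $b\in\ZZ^r$, the upper Koszul simplicial complex of $\Pi$ is
\[
 K_b(\Pi)=\{S\subseteq[r]:b-e_S\in E\}.
\]
It computes the multigraded Betti numbers~\cite[Theorem~1.34]{MS}:
\begin{equation}\label{eq:betti}
 \beta_{i,b}(\Pi)=\dim_\kk\widetilde H_{i-1}(K_b(\Pi);\kk).
\end{equation}
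We call a selection $a$ a \emph{witness} for $b$ if there is a set
$S\subseteq[r-1]$ such that
\begin{equation}\label{eq:witness}
 \Sigma a\le b-e_S,\qquad b-e_S-e_r\notin E.
\end{equation}
If $\beta_{i,b}(\Pi)\ne0$ for some $i$, then $b$ has a witness.
Indeed, a complex with nonzero reduced homology is neither void
nor a cone with apex $r$. It therefore has a face
$S\subseteq[r-1]$ such that $S\cup\{r\}$ is not a face.

Two selections $a$ and $a^\circ$, possibly of different families,
are \emph{compatible} if $D(a)\subseteq W(a^\circ)$ and
$D(a^\circ)\subseteq W(a)$.

\begin{proposition}[Comparison]\label{prop:comparison}
Let $a$ and $a^\circ$ be compatible selections of families with
products $\Pi$ and $\Pi^\circ$. Suppose that $a$ is a witness for
$b$, and put $b^\circ=b-\Sigma a+\Sigma a^\circ$. Then $a^\circ$ is
a witness for $b^\circ$, and
\[
 K_{b^\circ}(\Pi^\circ)=K_b(\Pi).
\]
\end{proposition}

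\begin{proof}
Take $S$ as in~\eqref{eq:witness}, and put $c=b-e_S$ and
$c^\circ=b^\circ-e_S$. Then
$c^\circ-\Sigma a^\circ=c-\Sigma a\ge0$. Let $E^\circ$ be the
exponent set of $\Pi^\circ$.

Suppose that $u\in\{-1,0,1\}^r$ and $c^\circ+u\in E^\circ$.
Apply Lemma~\ref{lem:exchange} to $a^\circ$. The vector $w$ it
provides lies in $W(a)$, so $c+u\in E$ or $c-e_r\in E$.
The second possibility contradicts~\eqref{eq:witness}. Hence
\[
 c^\circ+u\in E^\circ\quad\Longrightarrow\quad c+u\in E.
\]
Taking $u=-e_r$ shows that $c^\circ-e_r\notin E^\circ$, so
$a^\circ$ is a witness for $b^\circ$ with the same set $S$. We may
now interchange the two families and obtain the reverse
implication. The vectors $u=e_S-e_T$, for $T\subseteq[r]$, give
the equality of the complexes.
\end{proof}

\begin{proposition}\label{prop:linear}
If $\Pi$ is the product of a family $(I_j)$ and
$\beta_{i,b}(\Pi)\ne0$, then
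\[
 |b|\le\sum_jd(I_j)+(r-1)dQ.
\]
\end{proposition}

\begin{proof}
Let $a$ be a witness for $b$, with set $S$. The two conditions
in~\eqref{eq:witness} force $(\Sigma a)_r=b_r$. Fix $h<r$. Since
$K_b(\Pi)$ is not a cone with apex $h$, it has a face $T$ such
that $h\notin T$ and $T\cup\{h\}$ is not a face. Apply
Lemma~\ref{lem:exchange} with $c=b-e_S$ and $u=e_S-e_T$.
Its second alternative is excluded, so
$\Sigma a+w\le b-e_T$ for some $w\in D(a)$. Equality holds in the
$h$th coordinate, because $b-e_T-e_h\notin E$. Thus
$b_h\le(\Sigma a)_h+dQ$. Summing over $h$ proves the bound.
\end{proof}

\subsection{Associated primes}

For a nonempty set $F\subseteq[r]$, let $P_F=(x_i:i\in F)$. For a
monomial ideal $I$, let $I(F)\subseteq R$ be the ideal generated by
the monomials obtained from those of $I$ by substituting $1$ for
the variables outside $F$. This operation respects products and
does not increase $d(I)$.

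\begin{lemma}\label{lem:ass}
Let $\Pi$ be the product of a family. If $|F|\ge2$, then
$P_F\in\Ass(R/\Pi)$ if and only if $\beta_{|F|-1}(\Pi(F))\ne0$.
The prime $(x_i)$ is associated to $R/\Pi$ if and only if it
contains one of the factors.
\end{lemma}

\begin{proof}
Put $R_F=\kk[x_i:i\in F]$. Inverting the other variables shows
that $P_F$ is associated exactly when $R_F/(\Pi(F)\cap R_F)$ is
nonzero of depth zero. By the Auslander--Buchsbaum formula, this
means that its projective dimension is $|F|$, which gives the
first assertion. A prime of height one is associated to a nonzero
ideal exactly when it contains that ideal. This gives the second.
\end{proof}

All associated primes of a nonzero monomial ideal have the form
$P_F$. It will therefore be enough to control which total Betti
numbers are nonzero.

\section{Stability in one exponent}\label{sec:threshold}

We first show that a large power contains, below each of its
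monomials, a product in which one generator is repeated many
times. The argument follows~\cite[Section~2]{Trung}.

\begin{lemma}\label{lem:concentrate}
Let $G\subset\NN^r$ consist of vectors with coordinate sum at most
$d$, and let $n\ge r^2Q$. For every sum $p$ of $n$ elements of $G$,
there is a sum $p'\le p$ of $n$ elements of $G$ in which some
element occurs at least $Q+1$ times.
\end{lemma}

\begin{proof}
Minimize the cost $\sum_gz_gg_r$ on the polytope
\[
 P=\Bigl\{z\in\RR_{\ge0}^G:\ |z|=n,\ 
              \sum_gz_g\pi(g)=\pi(p)\Bigr\}.
\]
Let $z$ be an optimal vertex. It has at most $r$ nonzero
coordinates, so the integer $t=n-|\lfloor z\rfloor|$ satisfies
$0\le t\le r-1$. Among the integer points of $P$ of least cost,
choose $\beta$ minimizing $\|\beta-\lfloor z\rfloor\|_1$.
Then $p'=\sum_g\beta_gg\le p$.

Write $\beta-\lfloor z\rfloor=l^+-l^-$ with $l^+,l^-\ge0$ of
disjoint supports, and regard $l^+$ and $l^-$ as multisets. Since
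$|l^+|=|l^-|+t$, we can match each member $g'$ of $l^-$ with a
different member $g$ of $l^+$, leaving $t$ members unmatched.
The sum of the vectors $\pi(g-g')$ over the matched pairs equals
\[
 \sum_g(z_g-\lfloor z_g\rfloor)\pi(g)
       -\sum_{g\text{ unmatched}}\pi(g).
\]
Both terms lie in $[0,td]^{r-1}$, and their difference is integral.
We can therefore append $t$ integer vectors of maximum norm at
most $d$ to obtain a list with sum zero. Partition this list by
Lemma~\ref{lem:blocks}.

Suppose that a block contains no appended vector. Its pairs define
a nonzero vector $h=h^+-h^-$ with $0\le h^\pm\le l^\pm$, and both
$\beta-h$ and $z+h$ belong to $P$. The optimality of $\beta$ and of
$z$ shows that $h$ has cost zero. Then $\beta-h$ contradicts the
choice of $\beta$. Hence every block contains an appended vector,
and $|l^-|\le t(Q-1)$.

Some $g$ has $z_g\ge n/r\ge rQ$. For this element,
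\[
 \beta_g\ge rQ-(r-1)(Q-1)\ge Q+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Regard $JI^n$ as the product of the factors of $J$ and $n$ copies
of $I$. Let $a$ be a selection which chooses the same exponent $g$
in at least $Q$ of these copies. Let $a^\circ$ be the selection for
$JI^{n+1}$ obtained by appending one more $g$. A change of
$a^\circ$ in at most $Q$ positions leaves at least one of these
copies of $g$ untouched. After permuting equal factors, we may
assume that it is the appended one. Thus $D(a^\circ)=D(a)$, and
the two selections are compatible.

Let $n\ge r^2Q$, and suppose that $\beta_{i,b}(JI^n)\ne0$.
Replacing a witness by a selection with smaller or equal sum gives
another witness. By Lemma~\ref{lem:concentrate}, $b$ therefore has
a witness choosing some $g$ in at least $Q+1$ copies of $I$.
Proposition~\ref{prop:comparison} and~\eqref{eq:betti} give
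$\beta_{i,b+g}(JI^{n+1})\ne0$. Conversely, if
$\beta_{i,b}(JI^{n+1})\ne0$, choose a witness in the same way and
delete one copy of the repeated exponent $g$. This gives
$\beta_{i,b-g}(JI^n)\ne0$.

Hence $JI^n$ and $JI^{n+1}$ have nonzero Betti numbers in the same
homological degrees, which proves the assertion about depth.
If all generators of $I$ have degree $d(I)$, the two implications
also prove the assertion about regularity. The argument did not
use that $I$ is proper, so it applies to $J(F)$ and $I(F)$ for
every $F$. Lemma~\ref{lem:ass} now gives the equality of the
associated primes.
\end{proof}

\section{Vertices and small subfamilies}\label{sec:core}

For a chamber $C$, the \emph{distance} of a selection $a$ from $C$
is the number of indices $j$ with $a_j\ne v_j^C$. Put
\[
 H=2Q|\cD|=2Q(M-1),\qquad L=2QM\ge H+Q.
\]

\subsection{Moving a complex to a vertex}

\begin{proposition}\label{prop:vertex}
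Let $\Pi$ be the product of a family, and suppose that $b$ has a
witness. Then there are $b'\in\ZZ^r$ and a chamber $C$ such that
\[
 K_{b'}(\Pi)=K_b(\Pi),\qquad |b'|\ge|b|,
\]
and $b'$ has a witness at distance at most $H$ from $C$.
\end{proposition}

\begin{proof}
Let $a$ be a witness for $b$. Say that $\delta\in\cD$ is
\emph{available} at $j$ if $a_j+\delta\in G_j$. Choose a maximal
collection $(Z_\delta)_{\delta\in\Gamma}$, with
$\Gamma\subseteq\cD$, of pairwise disjoint sets of indices such
that $|Z_\delta|=2Q$ and $\delta$ is available at every index of
$Z_\delta$. Let $Z$ be their union. By maximality, a vector of
$\cD\setminus\Gamma$ is available at fewer than $2Q$ indices
outside $Z$.

Let $\Gamma_0$ consist of those $\delta\in\Gamma$ for which
$-\delta$ lies in the real cone generated by $\Gamma$. We claim
that, for $\delta\in\Gamma_0$,
\begin{equation}\label{eq:reverse}
 -\delta\text{ is a sum of fewer than $Q$ elements of $\Gamma$},
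\end{equation}
with repetitions allowed. Since the cone is rational, $\delta$
occurs in a list of elements of $\Gamma$ with sum zero.
Lemma~\ref{lem:blocks} divides this list into blocks $T$ with at
most $Q$ members and sums $\mu_Te_r$. The members of any one block
can be added to $a$ at distinct indices of $Z$. This produces a
selection with sum $\Sigma a+\mu_Te_r$, and~\eqref{eq:witness}
forces $\mu_T\ge0$. As $\sum_T\mu_T=0$, every block has sum zero.
The block containing $\delta$ proves~\eqref{eq:reverse}.

Choose $\omega_0$ in the relative interior of the dual cone of
$\Gamma$. It vanishes on $\Gamma_0$ and is positive on
$\Gamma\setminus\Gamma_0$. Subtract a small positive multiple of
$(1,\ldots,1)$, and then make a still smaller perturbation into a
chamber $C$. The resulting weight $\omega\in C$ satisfies
\begin{equation}\label{eq:weight}
 \delta\in\Gamma,\quad\omega\cdot\delta<0
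 \qquad\Longrightarrow\qquad
 \delta\in\Gamma_0,\quad|\delta|\ge0.
\end{equation}

Put $\delta_j=v_j^C-a_j$. For each $j\notin Z$ with
$\delta_j\in\Gamma$, replace $a_j$ by $v_j^C$, one index at a time.
Such a vector has $\omega\cdot\delta_j<0$, so
$\delta_j\in\Gamma_0$ and $|\delta_j|\ge0$
by~\eqref{eq:weight}. We check that the selections $a'$ and $a''$
before and after one replacement are compatible. Both agree with
$a$ on $Z$, and $\Sigma a''=\Sigma a'+\delta_j$.

Let $w\in D(a')$. A selection realizing $w$ with at most $Q$
changes still agrees with $a$ on at least $Q$ indices of each
$Z_\delta$. Adding $\delta_j$ at one such index of $Z_{\delta_j}$
gives a selection with sum $\Sigma a''+w$. Hence $w\in W(a'')$.
Conversely, let $w\in D(a'')$, and realize it with at most $Q$
changes. By~\eqref{eq:reverse}, we can add elements of $\Gamma$
with sum $-\delta_j$ at distinct unchanged indices of $Z$. This
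gives a selection with sum $\Sigma a'+w$, so $w\in W(a')$.

By Proposition~\ref{prop:comparison}, each replacement yields a
witness for a new multidegree with the same Koszul complex.
The total degree increases by $|\delta_j|\ge0$. In the final
selection, an index can differ from $v_j^C$ only if $j\in Z$, or if
$j\notin Z$ and $\delta_j\in\cD\setminus\Gamma$. The number of these
indices is at most $2Q|\Gamma|+2Q|\cD\setminus\Gamma|=H$.
\end{proof}

\subsection{The choice of the subfamily}

Fix a family $I_1,\ldots,I_k$. For a chamber $C$ and
$\delta\in\cD$, set
\[
 N_C(\delta)=\{j\in[k]:v_j^C+\delta\in G_j\}.
\]
Call $A\subseteq[k]$ \emph{representative} if it contains at least
$\min\{L,|N_C(\delta)|\}$ elements of every $N_C(\delta)$. Every
superset of a representative set is representative.

\begin{lemma}\label{lem:size}
There is a representative set with at most $2QM^{r+1}$ elements.
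\end{lemma}

\begin{proof}
The number $h$ of hyperplanes $\delta^\perp$ is at most $M/2$.
They all contain the origin, so the number of chambers is at most
\[
 2\sum_{i=0}^{r-1}\binom{h-1}{i}\le2h^{r-1}\le M^{r-1}.
\]
It suffices to choose at most $L$ indices for each of the at most
$M^r$ pairs $(C,\delta)$.
\end{proof}

For $B\subseteq[k]$, put $v_B^C=\sum_{j\in B}v_j^C$. Let
$U_t^C(B)$ be the set of vectors $\Sigma a-v_B^C$, where $a$ ranges
over the selections of $(I_j)_{j\in B}$ at distance at most $t$
from $C$. Let $\mathcal P_C(B)$ be the set of pairs
\[
 \bigl(b-v_B^C,\ K_b(I_B)\bigr),
\]
where $b$ has a witness, for this subfamily, at distance at most
$H$ from $C$.

\begin{lemma}\label{lem:representative}
For every chamber $C$, the set $\mathcal P_C(B)$ is the same for
all representative sets $B$.
\end{lemma}

\begin{proof}
We first show that $U_t^C(B)=U_t^C([k])$ when $B$ is representative
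and $t\le L$. One inclusion is clear. An element of $U_t^C([k])$ is
a sum $\delta_1+\cdots+\delta_s$, with $s\le t$, for which there are
distinct indices $j_i\in N_C(\delta_i)$. If $j_i\notin B$, then $B$
contains at least $L$ elements of $N_C(\delta_i)$. At most $L-1$
of them are in use, so $j_i$ can be replaced by an unused one.
Repeating this moves all the indices into $B$.

Now let $B$ and $B^\circ$ be representative. Let $a$ be a witness
for $b$, for the subfamily $B$, at distance at most $H$ from $C$.
Since $U_H^C(B)=U_H^C(B^\circ)$, there is a selection $a^\circ$ for
$B^\circ$ at distance at most $H$ from $C$ with
\[
 \Sigma a^\circ-v_{B^\circ}^C=\Sigma a-v_B^C.
\]
If $w\in D(a)$, the sum of this common vector and $w$ belongs to
$U_L^C(B)=U_L^C(B^\circ)$. Thus $w\in W(a^\circ)$. By symmetry,
$a$ and $a^\circ$ are compatible.
Proposition~\ref{prop:comparison} gives
$\mathcal P_C(B)\subseteq\mathcal P_C(B^\circ)$, and the reverse
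inclusion follows in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Inequality~\eqref{eq:linear} follows from
Proposition~\ref{prop:linear}.

For each $F\subseteq[r]$ with $|F|\ge2$, use Lemma~\ref{lem:size}
to choose a representative set for the family $(I_j(F))_j$. For
each variable $x_i$ such that $(x_i)$ contains a factor, choose
the index of one such factor. Let $A$ consist of all these indices
and the index $1$. Then
\[
 |A|\le(2^r-r-1)\,2QM^{r+1}+r+1\le2^{r+1}QM^{r+1}.
\]
Every $B\supseteq A$ is representative for all these families,
including the original one, which corresponds to $F=[r]$.

Let $\mathcal P_C$ be the common set of
Lemma~\ref{lem:representative}, and define
\[
 \varepsilon_{i,C}=\max\{|z|:(z,K)\in\mathcal P_C,\ 
                  \widetilde H_{i-1}(K;\kk)\ne0\},
\]
with $\max\varnothing=-\infty$. Only finitely many pairs occur in
this maximum, by~\eqref{eq:betti}. For $B\supseteq A$, we have
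\[
 \max\{|b|:\beta_{i,b}(I_B)\ne0\}
   =\max_C\bigl\{\varepsilon_{i,C}+|v_B^C|\bigr\}.
\]
The inequality $\ge$ follows from the definition of
$\mathcal P_C(B)$, and the inequality $\le$ follows from
Proposition~\ref{prop:vertex}. Taking
$\varepsilon_C=\max_i(\varepsilon_{i,C}-i)$ gives the formula for
the regularity.

The same equality shows that the vanishing of $\beta_i(I_B)$ does
not depend on $B\supseteq A$. Hence neither does the depth. Apply
this conclusion to each family $(I_j(F))_j$ with $|F|\ge2$.
Together with Lemma~\ref{lem:ass} and the indices chosen for the
primes $(x_i)$, it proves the assertion about associated primes.
\end{proof}

\section{Sparse matrices and products of arbitrary ideals}
\label{sec:general}

In this section $\kk$ is infinite, $S$ is a standard graded
polynomial ring over $\kk$, and
\[
 R=S[x_1,x_2],\qquad\fq=(x_1,x_2).
\]
The ring $R$ is bigraded by the degree in $x_1,x_2$, called the
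$x$-degree, and by the degree in the variables of $S$. For a
finitely generated graded module $N$ over a polynomial ring, let
$t_i(N)$ be the largest total degree occurring in $\Tor_i(N,\kk)$.

\subsection{One factor for each column}

Let $\Phi=(\Phi_{aj})$ be a $p\times k$ matrix of linear forms in
$S$. Assume that it has no zero row or column, and that each column
has at most three nonzero entries. Let $T_j\subseteq[p]$ be the
support of the $j$th column. Choose distinct
$\theta_1,\ldots,\theta_p\in\kk$, put $\ell_a=x_2-\theta_ax_1$, and
define
\begin{equation}\label{eq:factors}
 f_j=\prod_{a\in T_j}\ell_a,\qquad
 g_j=x_1^2\sum_{a\in T_j}\Phi_{aj}\frac{f_j}{\ell_a},\qquad
 I_j=(f_j,g_j)+\fq^5.
\end{equation}
These ideals are bihomogeneous, with $d(I_j)\le5$ and
$\fq^5\subseteq I_j\subseteq\fq$. Put
\[
 \Pi=I_1\cdots I_k,\qquad \nu=\sum_j|T_j|,\qquad N=\coker\Phi,
\]
where $N$ is generated in degree zero.

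\begin{proposition}\label{prop:matrix}
The component of $R/\Pi$ of $x$-degree $\nu+1$ is isomorphic to
$N\oplus S^{\nu-p}$ as a graded $S$-module. Consequently:
\begin{enumerate}
\item if $\fp\in\Ass_SN$, then $\fp R+\fq\in\Ass(R/\Pi)$;
\item $t_i(R/\Pi)\ge t_i(N)+\nu$ for every $i\ge1$;
\item if $\fb=\ann_S\xi$ for a nonzero $\xi\in N$, then
$(\sqrt\fb)^{\pex(\Pi)}\subseteq\fb$.
\end{enumerate}
\end{proposition}

\begin{proof}
The generators $f_j$ and $g_j$ have $x$-degrees $|T_j|$ and
$|T_j|+1$. The generators of $\fq^5$ have $x$-degree at least
$|T_j|+2$. Put $f=f_1\cdots f_k$ and $h_a=x_1^2f/\ell_a$. The
component of $\Pi$ of $x$-degree $\nu+1$ is therefore generated
over $S$ by
\[
 x_1f,\qquad x_2f,\qquad
 \frac{f}{f_j}\,g_j=\sum_a\Phi_{aj}h_a\quad(1\le j\le k).
\]
The binary forms $x_1f,x_2f,h_1,\ldots,h_p$ are linearly
independent over $\kk$. Indeed, after division by $x_1f$ they
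become the rational functions
\[
 1,\quad\tau,\quad\frac1{\tau-\theta_1},\quad\ldots,\quad
 \frac1{\tau-\theta_p}
\]
of $\tau=x_2/x_1$. Extend them to a basis of the space of binary
forms of degree $\nu+1$, which has dimension $\nu+2$. In this basis
the asserted isomorphism is immediate.

Regard a nonzero $\xi\in N$ as an element of $R/\Pi$, and put
$\fb=\ann_S\xi$. The ideal $\ann_R\xi$ is homogeneous for the
$x$-degree, contains a power of $\fq$, and has $\fb$ as its
component of $x$-degree zero. Its radical is thus
$\sqrt\fb\,R+\fq$. If $\fb=\fp$ is prime, then $\fp R+\fq$ is the
unique minimal prime of the submodule $R\xi$. This proves~(1).

Put $h=\pex(\Pi)$, and choose a primary decomposition
$\Pi=\bigcap_iQ_i$ with $(\sqrt{Q_i})^h\subseteq Q_i$. If $\xi$ is
nonzero modulo $Q_i$, then $\fb\subseteq\sqrt{Q_i}$, and so
$(\sqrt\fb)^h\subseteq Q_i$. Hence $(\sqrt\fb)^h\xi$ vanishes
modulo every $Q_i$. This proves~(3).

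Finally, take the minimal bigraded free resolution of $R/\Pi$.
Its component of $x$-degree $\nu+1$ is a graded free resolution of
$N\oplus S^{\nu-p}$ over $S$. A basis element of $x$-degree
$\alpha$ and $S$-degree $\beta$ contributes to this resolution only
generators of degree $\beta$. Thus, if $\Tor_i^S(N,\kk)\ne0$, the
$i$th free $R$-module has a basis element with $\beta=t_i(N)$.
For $i\ge1$ it has $\alpha\ge\nu$, because $\Pi\subseteq\fq^\nu$.
This proves~(2).
\end{proof}

\subsection{From an ideal to a sparse matrix}

\begin{lemma}\label{lem:linearize}
Let $\fa\subset S_0$ and $\lambda$ be as in
Theorem~\ref{thm:universal}, and put $S=S_0[z]$. For every
$k\ge2\lambda$, there is a matrix $\Phi$ as above, with $k$
columns, whose cokernel $N$ has the following properties:
\begin{enumerate}
\item some element of $N$ has annihilator $\fa S$;
\item $t_i(N)\ge t_i(S_0/\fa)-\lambda$ for every $i$.
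\end{enumerate}
\end{lemma}

\begin{proof}
We describe $N$ by generators of degree zero and linear relations.
Start with one generator $\xi_0$. For each term
$cy_{i_1}\cdots y_{i_e}$ of each form in the given list, introduce
new generators $\xi_1,\ldots,\xi_e$ and relations
\begin{equation}\label{eq:multiply}
 z\xi_h=y_{i_h}\xi_{h-1}\qquad(1\le h\le e).
\end{equation}
Different terms share only $\xi_0$. Suppose that a form $q$ of
degree $e$ in the list has $m$ terms, with coefficients
$c_1,\ldots,c_m$. Let $\eta_1,\ldots,\eta_m$ be the last generators
attached to these terms. Introduce new generators
$\sigma_1,\ldots,\sigma_{m-1}$, put $\sigma_0=\sigma_m=0$, and impose
\begin{equation}\label{eq:add}
 z(\sigma_h-\sigma_{h-1}-c_h\eta_h)=0\qquad(1\le h\le m).
\end{equation}
Each relation involves between one and three generators, and each
generator occurs in a relation. There are at most $2\lambda$
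relations. Repeat one of them to obtain exactly $k$.

The relations give $q\xi_0=z^e\sum_hc_h\eta_h=0$, so
$\fa\xi_0=0$. After inverting $z$, they express all other
generators in terms of $\xi_0$, and the only remaining relations
are $q\xi_0=0$. Hence
\begin{equation}\label{eq:localized}
 N_z=S_z\xi_0\simeq S_z/\fa S_z.
\end{equation}
Since $z$ is a nonzerodivisor on $S/\fa S$, it follows that
$\ann_S\xi_0=\fa S$.

For~(2), introduce a second grading, called weight. The variables
$y_i$ have weight one, and $z$ has weight zero. Give $\xi_h$ weight
$h$, and give the generators $\sigma_h$ attached to $q$ weight
$\deg q$. The relations~\eqref{eq:multiply} and~\eqref{eq:add} are
homogeneous for both gradings, so $N$ has a minimal free resolution
that is homogeneous for both. The generators of $N$ have weight at
most $\lambda$, and the weight of each variable is at most its
degree. By induction along the resolution, the weight of every
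basis element exceeds its degree by at most $\lambda$.

Setting $z=1$ is an exact functor on graded $S$-modules, since it
amounts to inverting $z$ and taking the component of degree zero.
By~\eqref{eq:localized}, it turns this resolution into a free
resolution of $S_0/\fa$, graded by weight. Therefore
$t_i(S_0/\fa)\le t_i(N)+\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Apply~\eqref{eq:factors} to the matrix of
Lemma~\ref{lem:linearize}. The module $N$ contains $S/\fa S$, so
$\fp S\in\Ass_SN$ for every $\fp\in\Ass(S_0/\fa)$. Parts~(1) and~(3)
now follow from the corresponding parts of
Proposition~\ref{prop:matrix}. Since $\nu\ge k\ge\lambda$, we also
have
\[
 t_i(R/\Pi)\ge t_i(N)+\nu\ge t_i(S_0/\fa)\qquad(i\ge1).
\]
This proves~(2).
\end{proof}

\subsection{The counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
(1) Put $e=\lfloor k/8\rfloor\ge2$, and take Caviglia's
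ideal~\cite[Section~4.2]{Caviglia}
\[
 \fa=(y_1^e,\ y_2^e,\ y_1y_3^{e-1}-y_2y_4^{e-1}).
\]
Its generators have length $4e$, and $\reg\fa\ge e^2-1$. We recall
the reason. Put $u=y_3^{e-1}$ and $v=y_4^{e-1}$. The substitution
$y_1\mapsto v$, $y_2\mapsto u$ identifies the part of $S_0/\fa$ of
degree $e$ in $y_1,y_2$ with the $\kk[y_3,y_4]$-module
$(u,v)^e/(u^e,v^e)$. This module has finite length and contains
the nonzero class of $(y_3y_4)^{e(e-1)-1}$. The corresponding
element of $S_0/\fa$ has degree $e^2-2$ and is killed by a power
of the maximal ideal. Hence $\reg S_0/\fa\ge e^2-2$.
Theorem~\ref{thm:universal}(2) gives the required product in seven
variables.

(2) We use the examples of Mayr and Meyer~\cite{MM}, in the
homogeneous form of Bayer and Stillman~\cite{BS}. There is an
absolute integer constant $c$ such that, for all $n\ge1$ and
$e\ge2$, some homogeneous ideal in $cn$ variables has regularity
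at least $e^{2^n}$ and is generated by at most $cn$ forms, each of
degree at most $ce$ and with at most two terms. These generators
have length at most $2c^2ne$. Apply
Theorem~\ref{thm:universal}(2) with
$e=\lfloor k/(4c^2n)\rfloor$.

(3) Put $n=r-4$ and $e=\lfloor k/(4r)\rfloor$. In $n+1$ variables,
take the standard example for the effective Nullstellensatz,
\[
 \fa=(y_1^e)+(y_iy_{n+1}^{e-1}-y_{i+1}^e:1\le i<n).
\]
Its generators have length $(2n-1)e\le k/2$, and $y_n\in\sqrt\fa$.
The substitution $y_{n+1}\mapsto1$, $y_i\mapsto\tau^{e^{n-i}}$
for $i\le n$ sends $\fa$ into $(\tau^{e^n})$ and $y_n$ to $\tau$.
Thus $y_n^h\in\fa$ forces $h\ge e^n$. Apply
Theorem~\ref{thm:universal}(3).

(4) Let $S=\CC[y_1,y_2]$, and choose $c_1,\ldots,c_k\in\CC$
algebraically independent over $\mathbb Q$. Let $\Phi$ be the
$k\times k$ matrix with columns
\[
 y_1e_j-c_jy_2e_{j+1}\qquad(j\in\ZZ/k\ZZ),
\]
and use $\theta_a=a$, $1\le a\le k$, in~\eqref{eq:factors}. We have
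$\det\Phi=y_1^k-c_1\cdots c_ky_2^k$. Choose $\rho\in\CC$ with
$\rho^k=c_1\cdots c_k$. Then $(y_1-\rho y_2)$ is a minimal prime of
$\coker\Phi$. By Proposition~\ref{prop:matrix},
\[
 P=(x_1,x_2,y_1-\rho y_2)\in\Ass(R/\Pi).
\]

Fix $j$, and let $\kk_j$ be the algebraic closure in $\CC$ of
$\mathbb Q(c_i:i\ne j)$. Every product of powers of the ideals
$I_i$ with $i\ne j$ is extended from the polynomial ring over
$\kk_j$. Since $\kk_j$ is algebraically closed, all its associated
primes are extended from that ring as well. If $P$ were among
them, its linear forms would be defined over $\kk_j$, and hence
$\rho\in\kk_j$. This would give $c_j\in\kk_j$, contrary to
algebraic independence.
\end{proof}

\begin{remark}
The threshold for regularity in Theorem~\ref{thm:threshold} also
requires the factors of $J$ to be monomial. Let $J$ be the product
in Theorem~\ref{thm:failure}(1), extended to a polynomial ring with
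one more variable, and let $\mm$ be the homogeneous maximal ideal.
Then $J$ is saturated, and $J\mm^n$ agrees with $J$ in all degrees
at least $n+5k$. Therefore
\[
 \reg J\le\reg J\mm^n\le\max\{\reg J,\ n+5k\}.
\]
If $\reg J\mm^n$ increases by one at each step from $n_0$ on, these
inequalities give $n_0\ge\reg J-5k$. This lower bound grows
quadratically in $k$.
\end{remark}

\end{document}
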